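\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\inv}{^{-1}}
\newcommand{\ad}{{\mathrm{ad}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\TO}{TO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
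\numberwithin{equation}{section}

\title[Ramified base change]{The fundamental lemma for ramified base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $E/F$ is a cyclic extension of $p$-adic fields, and that $G$ is an unramified reductive $F$-group whose split rank does not grow over $E$. This holds if $G$ is split or if $E/F$ is totally ramified. We prove a base change fundamental lemma for the spherical Hecke algebra of $G(E)$, with no restriction on $p$ or on the ramification of $E/F$. The transfer of a spherical function is no longer spherical. For split $G$ with connected center, it is a sum of spherical functions attached to the centralizers of the $e$-torsion elements of the dual group, where $e$ is the ramification index. For such $G$ and totally ramified extensions of good degree, we also determine the transfer of the entire Iwahori--Hecke algebra. As an application, we obtain a mass formula for the Galois-fixed hyperspecial vertices of the building over $E$, in terms of Swan conductors.
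\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

\subsection*{Motivation}
Let $E/F$ be a cyclic extension of $p$-adic fields, with ramification index $e$ and norm map $N$, and let $G$ be a connected reductive $F$-group. Base change from $G(F)$ to $G(E)$ is defined by a character identity, which is dual to a transfer of test functions from $G(E)$ to $G(F)$. To describe base change by compact-open data, one must know the transfers of the functions that detect such data. The first of these is the characteristic function of $G(\OO_E)$.

When $E/F$ is unramified, the answer is the base change fundamental lemma. It is due to Kottwitz \cite{Kot86} for the unit element, and to Clozel \cite{Clo90} and Labesse \cite{Lab90} for all spherical functions. It has been extended to centers of parahoric and principal series Hecke algebras by Haines \cite{Hai09,Hai12} and Li \cite{Li}, and to positive characteristic in \cite{BI}. In all of these works, the extension is unramified.

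Adler and Lansky \cite{AL} approached tamely ramified base change in depth zero through a \emph{conorm} map between the duals of finite reductive groups. For a split group and a totally ramified extension, their map at a hyperspecial vertex is $s\mapsto s^e$. In the tame case, one therefore expects the transfer of the unit element to involve all $s$ with $s^e=1$. When $e$ is a power of $p$, the conorm is injective, but there are still ramified characters that become unramified over $E$. They have positive depth, so no lifting between the reductive quotients can see them.

\subsection*{This paper}
We determine the transfer for all ramification at once. Suppose that $G$ is unramified, and has the same split rank over $E$ as over $F$. Let $B=TU$ be a Borel subgroup, $W$ the relative Weyl group, and $i_B$ and $r_B$ normalized induction and restriction. For a spherical function $h$ on $G(E)$, put $\hat h(\xi)=\tr(i_B\xi)(h)$. Let $\Omega$ be the finite group that indexes the conjugacy classes of hyperspecial subgroups, and let $h^\natural$ be the average over $\Omega$ of the conjugates of $h$. If $G$ is adjoint, or split with connected center, then $h^\natural=h$.

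\begin{enumerate}[(A)]
\item\label{stmt:FL}
There is a function $b(h)$ on $G(F)$ whose trace on an irreducible tempered representation $\pi$ is
\[
\hat h(\chi\circ N)\,\frac{\dim r_B\pi}{|W|}
\]
if $\pi$ is a summand of a unitary principal series $i_B\chi$, and is $0$ otherwise. It is a transfer of $h^\natural$. If $e$ is prime to $|\Omega|$, then it is also a transfer of $h$ (Theorem \ref{thm:main}).
\end{enumerate}

Now suppose that $G$ is split. The characters $\chi$ of $T(\OO_F)$ that are trivial on norms correspond to the $e$-torsion elements of the dual torus. Let $H_\chi$ be the split group dual to the connected centralizer of such an element.

\begin{enumerate}[(A)]
\addtocounter{enumi}{1}
\item\label{stmt:types}
Suppose that $G$ has connected center and $p$ is not too small. Then $b(h)$ is a sum of explicit spherical functions on the groups $H_\chi(F)$, moved to $G(F)$ by Roche's types (Proposition \ref{prop:types}).
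\item\label{stmt:iwahori}
Suppose that $G$ has connected center, and $E/F$ is totally ramified of degree prime to the bad primes of $G$. Then the Iwahori-spherical part of the base change of any stable tempered character is given by an explicit formula, and so is the transfer of any function in the Iwahori--Hecke algebra (Theorem \ref{thm:iwahori}).
\item\label{stmt:mass}
Suppose that the derived group of $G$ is simply connected. Then the Galois-fixed hyperspecial vertices of the building over $E$ satisfy a mass formula, whose terms are indexed by the characters $\chi$ (Corollary \ref{cor:mass}).
\end{enumerate}

For $\GL_n$, Statement \eqref{stmt:mass} counts the Galois-stable $\OO_E$-lattices in $E^n$ whose intersection with $F^n$ is $\OO_F^n$. The answer is a sum of $q$-multinomial coefficients weighted by Swan conductors (Corollary \ref{cor:lattices}).

The closest result for ramified extensions that we know is that of Yamauchi \cite{Yam}. It concerns principal congruence subgroups of $\GL_n$, for odd $p$ and under a further hypothesis. For $\GL_n$, one could also deduce Statement \eqref{stmt:FL} from the base change theory of Arthur and Clozel \cite{AC}. For general $G$, we use no knowledge of $L$-packets.

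Our proofs are local, but they rest on the existence of geometric and spectral transfer \cite{Lab99,Art96,MW}. Comparing Jacquet modules in this context goes back to Clozel and Labesse. The idea of deriving a fundamental lemma from spectral transfer, using the action of the adjoint group on unramified principal series, is due to Arthur; see Lemaire, M\oe glin and Waldspurger \cite{LMW}. What we add is a linear form on exponents that computes spherical traces, commutes with parabolic induction, and continues to make sense for ramified characters.

We do not determine the constituents of a base change that have no Iwahori-fixed vectors. Thus the description of base change by compact-open data remains incomplete, even in depth zero. Nor do we treat fields of positive characteristic.

\subsection*{Outline of this paper}
We fix notation in \S\ref{sec:notation}, and state the results on transfer that we need in \S\ref{sec:transfer}. In \S\ref{sec:extreme} we introduce our linear form, and in \S\ref{sec:spherical} we show that it computes twisted traces of spherical functions. The effect of base change on exponents is found in \S\ref{sec:exponents}. We define $b(h)$ in \S\ref{sec:definition}, and in \S\ref{sec:properties} we prove Statement \eqref{stmt:types} and compute the value of $b(h)$ at the identity when $h$ is the unit. Statement \eqref{stmt:iwahori} is proved in \S\ref{sec:iwahori}, with the help of a lemma from the Appendix. Statements \eqref{stmt:FL} and \eqref{stmt:mass} follow in \S\ref{sec:main}.

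\section{General notation and terminology}
\label{sec:notation}

Let $F$ be a finite extension of $\Q_p$, with residue field of order $q$. Let $E/F$ be cyclic of degree $d$ and ramification index $e$, and let $\sigma$ generate its Galois group. The letter $L$ stands for either $F$ or $E$. We write $\OO_L$ for its ring of integers and $\varpi_L$ for a uniformizer.

Let $G$ be a connected reductive group scheme over $\OO_F$. Fix a maximal split torus $A$, its centralizer $T$, and a Borel subgroup $B=TU$, all defined over $\OO_F$. \emph{We assume throughout that $A$ remains a maximal split torus over $E$.} Then the relative root system $\Phi$ and Weyl group $W$ are the same over $E$ as over $F$, and $T(L)$ is the product of $T(\OO_L)$ and $\{\lambda(\varpi_L)\mid\lambda\in X_*(A)\}$. Let $K_L=G(\OO_L)$, and let $I_L\subseteq K_L$ be the Iwahori subgroup determined by $B$. We give $K_L$ volume $1$.

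Fix a $W$-invariant inner product on $X^*(A)\otimes\R$. For a character $\chi$ of $T(L)$, define $\re\chi\in X^*(A)\otimes\R$ by requiring that $|\chi(a)|=|a^{\re\chi}|_L$ for $a\in A(L)$. If $\chi$ is a character of $T(F)$, then
\begin{equation}\label{eq:re}
\re(\chi\circ N)=\re\chi .
\end{equation}

By a \emph{subsystem} we mean a subset $\Phi'\subseteq\Phi$ that is stable under its own reflections. Write $W(\Phi')$ for its Weyl group, put $\Phi'^+=\Phi'\cap\Phi^+$, and let
\begin{align*}
C(\Phi')&=\{\nu\mid(\nu,\alpha)\leq0\text{ for all }\alpha\in\Phi'^+\},\\
W^{\Phi'}&=\{w\in W\mid w\Phi'^+\subseteq\Phi^+\}.
\end{align*}
Then $C(\Phi')$ is a fundamental domain for $W(\Phi')$, and $W^{\Phi'}$ is a set of representatives for $W/W(\Phi')$. Put $C=C(\Phi)$.

Let $R(G(L))$ be the complexified Grothendieck group of smooth representations of finite length. For a standard parabolic subgroup $P$, with Levi factor $M$ and root system $\Phi_M$, let $i_P$ and $r_P$ be the normalized induction and Jacquet functors. For $\pi\in R(G(L))$, write $r_B\pi=\sum_\chi m_\pi(\chi)\chi$. The characters that occur are the \emph{exponents} of $\pi$. We use the following standard facts (see \cite{Ren,Bor}).
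\begin{enumerate}[(E1)]
\item For $\tau\in R(M(L))$, we have $r_Bi_P\tau=\sum_{w\in W^{\Phi_M}}w\cdot r_{B\cap M}\tau$.
\item If $\chi$ is an exponent of an irreducible representation $\pi$, then $\pi$ embeds in $i_B\chi$. If moreover $\pi$ is tempered, then $\re\chi$ is a nonnegative combination of positive roots. This combination is nonzero if $\pi$ is square-integrable and $G\neq T$.
\item An irreducible representation $\pi$ has an unramified exponent if and only if $\pi^{I_L}\neq0$. In that case all of its exponents are unramified, and the projection $\pi^{I_L}\to r_B\pi$ is bijective.
\end{enumerate}
We write $\pi_I$ for the part of $\pi\in R(G(L))$ made up of irreducible representations with Iwahori-fixed vectors.

\section{Transfer of functions and characters}
\label{sec:transfer}

For $\delta\in G(E)$, put $N\delta=\delta\,\sigma(\delta)\cdots\sigma^{d-1}(\delta)$. Suppose that $N\delta$ is strongly regular semisimple. Then it is geometrically conjugate to an element $\gamma\in G(F)$, called a \emph{norm} of $\delta$, and the $\sigma$-centralizer of $\delta$ is canonically isomorphic to the centralizer $S$ of $\gamma$ \cite{Lab99}. For $\varphi\in C_c^\infty(G(E))$, let
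\[
\TO_\delta(\varphi)=\int_{S(F)\backslash G(E)}\varphi(g\inv\delta\sigma(g))\,dg .
\]

\begin{defn}
We say that $\varphi$ \emph{matches} $f\in C_c^\infty(G(F))$, or that $f$ is a \emph{transfer} of $\varphi$, if
\[
\SO_\gamma(f)=\sum_\delta\TO_\delta(\varphi)
\]
for all strongly regular semisimple $\gamma\in G(F)$. Here $\SO_\gamma$ is the stable orbital integral, $\delta$ runs over the (possibly empty) set of $\sigma$-conjugacy classes with norm $\gamma$, and one Haar measure on $S(F)$ is used throughout.
\end{defn}

A \emph{stable tempered character} is a combination $\Theta\in R(G(F))$ of tempered representations whose character is a stable distribution. The following results hold for arbitrary cyclic $E/F$.

\begin{thm}[Labesse; Arthur; M\oe glin--Waldspurger]\label{thm:known}\
\begin{enumerate}[(i)]
\item Every $\varphi\in C_c^\infty(G(E))$ has a transfer $f$.
\item Let $\Theta$ be a stable tempered character. Then the distribution $\widetilde\Theta\colon\varphi\mapsto\Theta(f)$ is a finite sum
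\begin{equation}\label{eq:lift}
\widetilde\Theta(\varphi)=\sum_\Pi c_\Pi\tr\bigl(\Pi(\varphi)\Pi(\sigma)\bigr),
\end{equation}
where each $\Pi$ is an irreducible tempered representation of $G(E)$, and $\Pi(\sigma)$ is an isomorphism from $\Pi$ to $\Pi\circ\sigma$.
\item If $\Theta(f)=0$ for all stable tempered characters $\Theta$, then $\SO_\gamma(f)=0$ for all strongly regular semisimple $\gamma$.
\end{enumerate}
\end{thm}

Part (i) is in \cite[\S3.3]{Lab99}. For parts (ii) and (iii), see \cite[\S6]{Art96} and \cite[XI.4, XI.5]{MW}. We call $\widetilde\Theta$ the \emph{base change} of $\Theta$.

\begin{cor}\label{cor:criterion}
If $\widetilde\Theta(\varphi)=\Theta(f)$ for all stable tempered characters $\Theta$, then $\varphi$ matches $f$.
\end{cor}

\begin{proof}
Choose a transfer $f'$ of $\varphi$, and apply part (iii) to $f-f'$.
\end{proof}

The distribution $\widetilde\Theta$ is a locally integrable function, locally constant on the regular set \cite{Clo87}. The ordinary and twisted Weyl integration formulas give Shintani's identity
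\begin{equation}\label{eq:shintani}
\widetilde\Theta(\delta)=\Theta(\gamma)\qquad\text{whenever $\gamma$ is a strongly regular norm of $\delta$.}
\end{equation}
No constant intervenes here. Indeed, over $\bar F$ the restriction of scalars of $G$ is $G^d$, and twisted conjugation by $d-1$ of the factors identifies $G^d$ with $G^{d-1}\times G$. This identification has Jacobian $\pm1$, and turns the norm into the last coordinate. So the two integration formulas produce the same measure on the space of stable classes.

\section{Extreme exponents}
\label{sec:extreme}

Let $\psi$ be a $W$-invariant function on the group of characters of $T(L)$.

\begin{defn}\label{defn:Lambda}
For a subsystem $\Phi'$ and a finite formal sum $x=\sum n(\chi)\chi$ of characters of $T(L)$, put
\[
\Lambda^{\Phi'}_\psi(x)=\sum_{\re\chi\in C(\Phi')}\frac{n(\chi)\,\psi(\chi)}{|W(\Phi')_{\re\chi}|},
\]
where the subscript denotes a stabilizer. For $\pi\in R(G(L))$, put $\Lambda_\psi(\pi)=\Lambda^\Phi_\psi(r_B\pi)$.
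\end{defn}

\begin{lem}\label{lem:count}
We have $\Lambda^\Phi_\psi\bigl(\sum_{w\in W^{\Phi'}}w\cdot x\bigr)=\Lambda_\psi^{\Phi'}(x)$. In particular,
\begin{equation}\label{eq:induction}
\Lambda_\psi(i_P\tau)=\Lambda_\psi^{\Phi_M}(r_{B\cap M}\tau)\qquad\text{for all }\tau\in R(M(L)).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $x$ is a single character $\chi$. Put $\nu=\re\chi$, and let $n$ be the number of $w\in W^{\Phi'}$ such that $w\nu\in C$. The left-hand side is $n\,\psi(\chi)/|W_\nu|$.

If $w\in W^{\Phi'}$ and $w\mu\in C$, then $\mu\in C(\Phi')$. So $n=0$ unless $\nu\in C(\Phi')$. Suppose that $\nu\in C(\Phi')$. There are $|W_\nu|$ elements of $W$ that move $\nu$ into $C$. Write such an element as $wu$, with $w\in W^{\Phi'}$ and $u\in W(\Phi')$. Then $u\nu\in C(\Phi')$, so $u\nu=\nu$ and $w\nu\in C$. Hence $|W_\nu|=n\,|W(\Phi')_\nu|$, which proves the first statement. The second follows from (E1).
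\end{proof}

\begin{lem}\label{lem:tempered}
Suppose that $\pi$ is irreducible and tempered. If $\pi$ is a summand of $i_B\chi$ for a unitary character $\chi$, then $\Lambda_\psi(\pi)=\psi(\chi)\dim r_B\pi/|W|$. Otherwise $\Lambda_\psi(\pi)=0$.
\end{lem}

\begin{proof}
Suppose that $\pi$ has an exponent $\chi$ with $\re\chi\in C$. By (E2), we have $(\re\chi,\re\chi)\leq0$. So $\chi$ is unitary, and $\pi$ is a summand of $i_B\chi$. Conversely, all exponents of such a summand lie in $W\chi$, and so have real part $0$.
\end{proof}

Call $\psi$ \emph{regular} if it vanishes outside of finitely many cosets of the complex torus of unramified characters, and is a regular function on each coset.

\begin{prop}\label{prop:PW}
If $\psi$ is regular, then there is a function $f\in C_c^\infty(G(L))$ such that $\tr\pi(f)=\Lambda_\psi(\pi)$ for all $\pi\in R(G(L))$.
\end{prop}

\begin{proof}
The form $\Lambda_\psi$ vanishes outside of finitely many Bernstein components. Let $\tau$ be an irreducible representation of $M(L)$, and let $\eta$ vary over the unramified characters of $M(L)$. Since $\re\eta$ is orthogonal to $\Phi_M$, twisting by $\eta$ changes neither the condition $\re\chi\in C(\Phi_M)$ nor the stabilizer of $\re\chi$ in $W(\Phi_M)$. By \eqref{eq:induction}, $\Lambda_\psi(i_P(\tau\otimes\eta))$ is therefore a regular function of $\eta$. These are the hypotheses of the trace Paley--Wiener theorem \cite{BDK}.
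\end{proof}

\section{Spherical functions}
\label{sec:spherical}

Let $A_\ad$ be the image of $A$ in the adjoint group, and let $\Omega$ be the cokernel of $X_*(A)\to X_*(A_\ad)$. This group is finite. Choose a representative $y\in X_*(A_\ad)$ for each of its elements. For $h$ in the spherical Hecke algebra $\HH(G(L),K_L)$, put
\[
h_y(g)=h\bigl(y(\varpi_L)\inv g\,y(\varpi_L)\bigr),
\qquad
h^\natural=\frac1{|\Omega|}\sum_{y\in\Omega}h_y .
\]
Thus $h_y$ is spherical for $K_y=y(\varpi_L)K_L\,y(\varpi_L)\inv$. The function $\hat h(\chi)=\tr(i_B\chi)(h)$ is $W$-invariant and regular. It is the Satake transform of $h$ on unramified characters, and it vanishes on all others.

We need two facts. First, an irreducible tempered representation with a vector fixed by some $K_y$ is a summand of $i_B\chi$ for a unitary unramified $\chi$ \cite{Mac}. Second, such an $i_B\chi$ is multiplicity free, and $\Omega$ permutes its summands transitively by conjugation \cite{Key,Mis}.

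\begin{prop}\label{prop:spherical}
For all $\pi\in R(G(L))$, we have $\tr\pi(h^\natural)=\Lambda_{\hat h}(\pi)$.
\end{prop}

\begin{proof}
By the Langlands classification, $R(G(L))$ is spanned by the representations $i_P(\tau\otimes\eta)$, with $\tau$ tempered and $\eta$ unramified. Both sides are regular in $\eta$, and the unitary $\eta$ are Zariski dense. So we may assume that $\pi$ is irreducible and tempered.

If $\pi$ is not a summand of a unitary unramified principal series, then both sides vanish, by the first fact and Lemma \ref{lem:tempered}. Suppose that $\pi$ is one of the $n$ summands of such a series $i_B\chi$. Exactly one summand is $K_L$-spherical, and $h$ has trace $\hat h(\chi)$ on it. By transitivity, $\tr\pi(h^\natural)=\hat h(\chi)/n$. Conjugation by $y(\varpi_L)$ preserves $B$ and is trivial on $T$, so all summands have the same Jacquet module. Thus $\dim r_B\pi=|W|/n$, and Lemma \ref{lem:tempered} gives $\Lambda_{\hat h}(\pi)=\hat h(\chi)/n$.
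\end{proof}

Now take $L=E$.

\begin{lem}\label{lem:sigma}
Let $\Pi$ be an irreducible representation of $G(E)$ such that $\Pi^{I_E}\neq0$ and $\Pi\cong\Pi\circ\sigma$. One can scale $\Pi(\sigma)$ so that it acts trivially on $\Pi^{I_E}$. It then acts trivially on $r_B\Pi$ and on each space $\Pi^{K_y}$.
\end{lem}

\begin{proof}
The group $N_G(A)(E)$ is generated by $T(\OO_E)$, the elements $\lambda(\varpi_E)$ for $\lambda\in X_*(A)$, and $N_G(A)(\OO_F)$. Since $\sigma(\varpi_E)/\varpi_E$ is a unit, we have $\sigma(n)\in nT(\OO_E)$ for all $n\in N_G(A)(E)$. Hence $\sigma$ preserves every double coset of $I_E$. So $\Pi(\sigma)$ commutes with the action of $\HH(G(E),I_E)$ on the simple module $\Pi^{I_E}$, and acts there by a scalar, which we take to be $1$. The statement about $r_B\Pi$ follows from (E3).

Finally, $K_y$ contains $nI_En\inv$ for some $n\in N_G(A)(E)$, so $\Pi^{K_y}\subseteq\Pi(n)\Pi^{I_E}$. For $v\in\Pi^{I_E}$, we have $\Pi(\sigma)\Pi(n)v=\Pi(\sigma(n))v=\Pi(n)v$.
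\end{proof}

\section{Lifting of exponents}
\label{sec:exponents}

Let $\Theta$ be a stable tempered character. In \eqref{eq:lift}, normalize $\Pi(\sigma)$ as in Lemma \ref{lem:sigma} whenever $\Pi^{I_E}\neq0$, and put
\[
\Theta_E=\sum_{\Pi^{I_E}\neq0}c_\Pi\,\Pi\in R(G(E)).
\]
This is the Iwahori-spherical part of the base change of $\Theta$. By Lemma \ref{lem:sigma},
\begin{equation}\label{eq:untwist}
\widetilde\Theta(\varphi)=\tr\Theta_E(\varphi)
\qquad\text{if $\varphi\in\HH(G(E),I_E)$ or $\varphi=h^\natural$.}
\end{equation}

The next result is an instance of the compatibility of transfer with Jacquet modules (cf.\ \cite[Appendix C]{Xu}). We give the proof, since the normalization matters to us.

\begin{prop}\label{prop:exponents}
For every unramified character $\xi$ of $T(E)$,
\[
m_{\Theta_E}(\xi)=\sum_{\chi\circ N=\xi}m_\Theta(\chi).
\]
\end{prop}

\begin{proof}
Let $T^+$ be the set of $t\in T(E)$ such that $|\alpha(Nt)|<1$ for all positive absolute roots $\alpha$. For such $t$, the element $Nt$ is strongly regular. By Casselman's theorem \cite{Cas}, the value of a character at $Nt$ is that of its unnormalized Jacquet module. The same holds for twisted characters at $t$ \cite{Rog}. The modulus character of $B(E)$ at $t$ equals that of $B(F)$ at $Nt$. So \eqref{eq:shintani} becomes
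\begin{equation}\label{eq:jacquet}
\sum_\Pi c_\Pi\tr(t\sigma\mid r_B\Pi)=\sum_\chi m_\Theta(\chi)\,\chi(Nt)\qquad(t\in T^+).
\end{equation}

Decompose $r_B\Pi$ into generalized eigenspaces for $T(E)$. We see that the function $t\mapsto\tr(t\sigma\mid r_B\Pi)$ is a linear combination of $\sigma$-fixed exponents of $\Pi$. If $\Pi^{I_E}=0$, these are all ramified. If $\Pi^{I_E}\neq0$, the function is $\sum_\xi m_\Pi(\xi)\xi$, by Lemma \ref{lem:sigma}. Since $T^+$ is a semigroup that generates $T(E)$, distinct characters of $T(E)$ are linearly independent on $T^+$. Now compare the coefficients of $\xi$ in \eqref{eq:jacquet}.
\end{proof}

\section{The base change map: Definition}
\label{sec:definition}

Let $\XX$ be the group of characters of $T(\OO_F)$ that are trivial on $N(T(\OO_E))$. It is finite. For a character $\chi$ of $T(F)$, the character $\chi\circ N$ is unramified if and only if $\chi$ restricts to an element of $\XX$.

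\begin{defn}\label{defn:b}
For $h\in\HH(G(E),K_E)$, put $\psi_h(\chi)=\hat h(\chi\circ N)$. This is a regular $W$-invariant function on the characters of $T(F)$. Let $b(h)\in C_c^\infty(G(F))$ be any function such that
\[
\tr\pi(b(h))=\Lambda_{\psi_h}(\pi)\qquad\text{for all }\pi\in R(G(F)).
\]
\end{defn}

Such a function exists by Proposition \ref{prop:PW}. Its orbital integrals are independent of the choice, by Kazhdan's density theorem \cite{Kaz}. By Lemma \ref{lem:tempered}, its tempered traces are those given in Statement \eqref{stmt:FL}.

\begin{rem}
If $E/F$ is unramified, then $\XX$ is trivial. By Proposition \ref{prop:spherical}, we may then take $b(h)=f^\natural$, where $f$ is the image of $h$ under the usual base change homomorphism of spherical Hecke algebras.
\end{rem}

\section{The base change map: Basic properties}
\label{sec:properties}

In this section, $G$ is split. By local class field theory, $\OO_F^\times/N\OO_E^\times$ is cyclic of order $e$. A choice of generator identifies $\XX$, equivariantly for $W$, with the $e$-torsion subgroup of the dual torus $\widehat T\subseteq\widehat G$.

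Let $\chi\in\XX$, and extend it to $T(F)$ by making it trivial on the elements $\lambda(\varpi_F)$. For $\alpha\in\Phi$, let $c_\alpha$ be the least integer $c\geq1$ such that $\chi\circ\alpha^\vee$ is trivial on $1+\varpi_F^c\OO_F$. Put
\[
\Phi_\chi=\{\alpha\in\Phi\mid\chi\circ\alpha^\vee=1\},\qquad
W_\chi=W(\Phi_\chi),\qquad
\sw(\chi)=\sum_{\alpha\in\Phi^+}(c_\alpha-1).
\]
If $G$ has connected center, then the derived group of $\widehat G$ is simply connected. In that case $W_\chi$ is the full stabilizer of $\chi$ in $W$, by Steinberg's theorem \cite{SS}.

For $\pi\in R(G(F))$, let $(r_B\pi)_\chi$ be the part of $r_B\pi$ made up of the characters that agree with $\chi$ on $T(\OO_F)$.

\begin{lem}\label{lem:symmetry}
Suppose that $G$ has connected center. Then the part of $r_B\pi$ whose restriction to $T(\OO_F)$ lies in $W\chi$ is $\sum_{w\in W^{\Phi_\chi}}w\cdot(r_B\pi)_\chi$.
\end{lem}

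\begin{proof}
First let $\alpha$ be a simple root, and $\xi$ a character of $T(F)$ such that $\xi\circ\alpha^\vee$ is ramified. We claim that $m_\pi(s_\alpha\xi)=m_\pi(\xi)$. We may assume that $s_\alpha\xi\neq\xi$. Then the principal series induced from $\xi$ to the standard Levi subgroup with roots $\pm\alpha$ is irreducible. It is the only irreducible representation of that group having $\xi$ or $s_\alpha\xi$ as an exponent, and each occurs once. The claim follows from the transitivity of Jacquet functors.

Now suppose that $\xi$ agrees with $\chi$ on $T(\OO_F)$, and let $w=s_{\alpha_k}\cdots s_{\alpha_1}$ be a reduced expression for an element of $W^{\Phi_\chi}$. The roots $s_{\alpha_1}\cdots s_{\alpha_{i-1}}\alpha_i$ are positive and are made negative by $w$, so they do not lie in $\Phi_\chi$. Applying the claim $k$ times gives $m_\pi(w\xi)=m_\pi(\xi)$. Since $W^{\Phi_\chi}$ represents the cosets of the stabilizer of $\chi$, we are done.
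\end{proof}

We recall the results of Roche \cite[\S\S7--9]{Roc}, for $G$ with connected center. They require a restriction on $p$, which holds for example if $p>5$ and $p\nmid|W|$. Let $J_\chi$ be the group generated by $T(\OO_F)$ and the groups
\[
U_\alpha\bigl(\varpi_F^{\lfloor c_\alpha/2\rfloor}\OO_F\bigr),\qquad
U_{-\alpha}\bigl(\varpi_F^{\lceil c_\alpha/2\rceil}\OO_F\bigr)\qquad(\alpha\in\Phi^+).
\]
Then $\chi$ extends to a character $\rho_\chi$ of $J_\chi$ that is trivial on these root subgroups, and $(J_\chi,\rho_\chi)$ is a type for the Bernstein component of $\chi$. Let $H_\chi$ be the split group with maximal torus $T$ and root system $\Phi_\chi$. There is an algebra isomorphism $\Psi_\chi$ from the Iwahori--Hecke algebra of $H_\chi(F)$ to $\HH(G(F),\rho_\chi)$ with the following property. Let $\pi_\chi$ be the representation of $H_\chi(F)$ that corresponds to the $\rho_\chi$-isotypic space of $\pi$. Then the sum of the exponents of $\pi_\chi$, taken with respect to $\Phi_\chi^+$, is $\chi\inv\otimes(r_B\pi)_\chi$.

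Given $h\in\HH(G(E),K_E)$, let $h_\chi$ be the spherical function on $H_\chi(F)$ whose Satake transform is
\[
\eta\longmapsto\hat h\bigl((\chi\eta)\circ N\bigr).
\]
If $h$ is the unit, then so is $h_\chi$. Form $h_\chi^\natural$ in the group $H_\chi(F)$, and conjugate each of its terms into the Iwahori--Hecke algebra. This does not change its traces.

\begin{prop}\label{prop:types}
Suppose that $G$ has connected center, and that $p$ satisfies Roche's restriction. Then we may take
\[
b(h)=\sum_{\chi\in\XX/W}\Psi_\chi(h_\chi^\natural).
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:spherical}, applied to $H_\chi$,
\[
\tr\pi\bigl(\Psi_\chi(h_\chi^\natural)\bigr)=\tr\pi_\chi(h_\chi^\natural)=\Lambda_{\psi_h}^{\Phi_\chi}\bigl((r_B\pi)_\chi\bigr).
\]
By Lemmas \ref{lem:count} and \ref{lem:symmetry}, this is the contribution of the orbit $W\chi$ to $\Lambda_{\psi_h}(\pi)$. Now sum over the orbits.
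\end{proof}

We now drop the assumptions on $p$ and on the center. Write $W(q)$ and $W_\chi(q)$ for the Poincar\'e polynomials of the Coxeter groups $W$ and $W_\chi$.

\begin{prop}\label{prop:value}
If $h$ is the characteristic function of $K_E$, then
\[
b(h)(1)=\sum_{\chi\in\XX}\frac{|W_\chi|}{|W|}\;q^{\sw(\chi)}\,\frac{W(q)}{W_\chi(q)} .
\]
\end{prop}

\begin{proof}
We use the Plancherel formula \cite[VIII.1.1]{Wal}. By \eqref{eq:induction}, Lemma \ref{lem:tempered} and (E2), the function $b(h)$ has trace zero on all representations induced from the discrete series of a Levi subgroup $M\neq T$. Its trace on $i_B\xi$ is $1$ if $\xi$ restricts to an element of $\XX$, and is $0$ otherwise. Hence
\[
b(h)(1)=\kappa\sum_{\chi\in\XX}\int j(\chi\eta)\inv\,d\eta .
\]
Here $\kappa$ depends only on $G$ and $F$, and $d\eta$ is the probability Haar measure on the unitary unramified characters. The scalar $j$ is the composite of the standard intertwining operators between $B$ and its opposite.

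Give each $U_\alpha(\OO_F)$ volume $1$. Then $j(\chi\eta)$ is a product over $\alpha\in\Phi^+$ of the corresponding scalars for $\SL_2$. With $z_\alpha=\eta(\alpha^\vee(\varpi_F))$, these are
\[
\frac{(1-q\inv z_\alpha)(1-q\inv z_\alpha\inv)}{(1-z_\alpha)(1-z_\alpha\inv)}\quad\text{if }\alpha\in\Phi_\chi,
\qquad\qquad q^{-c_\alpha}\quad\text{if }\alpha\notin\Phi_\chi .
\]
Macdonald's identity \cite{Mac} says that
\[
\int\prod_{\alpha\in\Phi_\chi}\frac{1-z_\alpha}{1-q\inv z_\alpha}\,d\eta=\frac{|W_\chi|}{W_\chi(q\inv)} .
\]
When $E=F$, we may take $b(h)=h^\natural$, whose value at the identity is $1$. This shows that $\kappa=W(q\inv)/|W|$. In general, the term for $\chi$ is therefore
\[
\frac{|W_\chi|}{|W|}\,\frac{W(q\inv)}{W_\chi(q\inv)}\prod_{\alpha\in\Phi^+\smallsetminus\Phi_\chi}q^{c_\alpha}.
\]
To finish, use $W(q\inv)=q^{-|\Phi^+|}W(q)$ and the same identity for $W_\chi$.
\end{proof}

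\section{Lifting of Iwahori-spherical representations}
\label{sec:iwahori}

In this section, $G$ is split with connected center, and $E/F$ is totally ramified. Take $\varpi_F=N\varpi_E$. Then each $\chi\in\XX$, extended as in \S\ref{sec:properties}, satisfies $\chi\circ N=1$.

Since $E$ and $F$ have the same residue field, there is an algebra isomorphism
\[
\iota\colon\HH(G(E),I_E)\longrightarrow\HH(G(F),I_F)
\]
that matches the double cosets indexed by the same element of the extended affine Weyl group. We use it to identify the Iwahori-spherical representations of $G(E)$ with those of $G(F)$. It respects the Bernstein presentations. So it commutes with parabolic induction, and the exponent $\eta\circ N$ over $E$ corresponds to the exponent $\eta$ over $F$.

\begin{prop}\label{prop:depth-zero}
Suppose that $e$ is a power of $p$, and that the stable tempered character $\Theta$ is a combination of depth-zero representations. Then $\Theta_E=\Theta_I$.
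\end{prop}

\begin{proof}
A nontrivial element of $\XX$ has $p$-power order, and hence positive depth. The exponents of $\Theta$ have depth zero. By Proposition \ref{prop:exponents}, $\Theta_E$ and $\Theta_I$ thus have the same exponents, with the same multiplicities. Apply Lemma \ref{lem:independence}.
\end{proof}

Now suppose that $e$ is prime to the bad primes of $G$. Then each $\Phi_\chi$ is a Levi subsystem. Indeed, the torsion of $\Z\Phi^\vee/\Z\Phi_\chi^\vee$ involves only bad primes \cite[I.4]{SS}, while $\chi^e=1$. So every coroot in $\Q\Phi_\chi^\vee$ lies in $\Phi_\chi^\vee$.

Choose representatives $\chi$ for $\XX/W$ such that $\Phi_\chi$ is the root system of the Levi factor $M_\chi$ of a standard parabolic subgroup $P_\chi$. Since $\chi\circ\alpha^\vee=1$ for $\alpha\in\Phi_\chi$, the character $\chi$ extends to $M_\chi(F)$. For $\pi\in R(G(F))$, put
\[
\BB(\pi)=\sum_{\chi\in\XX/W}i_{P_\chi}\Bigl(\bigl(\chi\inv\otimes r_{P_\chi}\pi\bigr)_I\Bigr).
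\]
Call a function \emph{cuspidal} if it has trace zero on all properly induced representations.

\begin{thm}\label{thm:iwahori}
Suppose that $e$ is prime to the bad primes of $G$. Let $\varphi\in\HH(G(E),I_E)$.
\begin{enumerate}[(i)]
\item For every stable tempered character $\Theta$, we have $\Theta_E=\BB(\Theta)$.
\item The function $\varphi$ matches any $f$ such that $\tr\pi(f)=\tr\BB(\pi)(\iota\varphi)$ for all $\pi$.
\item If $\varphi$ is cuspidal, then it matches $\sum_\chi\chi\inv\cdot\iota\varphi$, where $\chi$ runs over the elements of $\XX$ with $\Phi_\chi=\Phi$. If in addition $G$ is adjoint and $e$ is prime to the order of the center of $\widehat G$, then $\varphi$ matches $\iota\varphi$.
\end{enumerate}
\end{thm}

\begin{rem}
Functions $f$ as in (ii) exist, because the adjoints of $i_P$ and $r_P$ take trace forms to trace forms \cite{BDK}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:iwahori}]
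Every character of $T(F)$ whose restriction lies in $\XX$ can be written uniquely as $w(\chi\eta)$, with $\chi$ one of our representatives, $w\in W^{\Phi_\chi}$, and $\eta$ unramified. Its composite with $N$ is $(w\eta)\circ N$. By Proposition \ref{prop:exponents} and Lemma \ref{lem:symmetry},
\[
r_B\Theta_E=\sum_{\chi\in\XX/W}\ \sum_{w\in W^{\Phi_\chi}}\ \sum_\eta m_\Theta(\chi\eta)\,w\eta .
\]
By (E1) and (E3), this is also $r_B\BB(\Theta)$. So (i) follows from Lemma \ref{lem:independence}. Part (ii) follows from (i), \eqref{eq:untwist}, and Corollary \ref{cor:criterion}.

If $\varphi$ is cuspidal, then so is $\iota\varphi$, and only the terms with $P_\chi=G$ contribute to $\tr\BB(\pi)(\iota\varphi)$. Such a term is $\tr\pi(\chi\inv\cdot\iota\varphi)$. The characters $\chi$ that occur correspond to the $e$-torsion elements of the center of $\widehat G$. This proves (iii).
\end{proof}

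\section{Main Theorem}
\label{sec:main}

We return to the general situation of \S\ref{sec:notation}.

\begin{thm}\label{thm:main}
For every $h\in\HH(G(E),K_E)$, the function $h^\natural$ matches $b(h)$. If $e$ is prime to $|\Omega|$, then $h$ also matches $b(h)$.
\end{thm}

\begin{proof}
Let $\Theta$ be a stable tempered character. Then
\begin{align*}
\widetilde\Theta(h^\natural)
&=\tr\Theta_E(h^\natural)&&\text{(by \eqref{eq:untwist})}\\
&=\sum_{\re\xi\in C}\frac{m_{\Theta_E}(\xi)\,\hat h(\xi)}{|W_{\re\xi}|}&&\text{(by Proposition \ref{prop:spherical})}\\
&=\sum_{\re\chi\in C}\frac{m_\Theta(\chi)\,\hat h(\chi\circ N)}{|W_{\re\chi}|}&&\text{(by Proposition \ref{prop:exponents} and \eqref{eq:re})}\\
&=\Theta(b(h))&&\text{(by Definition \ref{defn:b})}.
\end{align*}
The first statement now follows from Corollary \ref{cor:criterion}.

Suppose that $e$ is prime to $|\Omega|$. Then we may choose our representatives for $\Omega$ in the form $y=ey'$, so that $y(\varpi_E)\in y'(\varpi_F)A_\ad(\OO_E)$. Conjugation by $A_\ad(\OO_E)$ fixes $h$. Thus $h_y$ is the conjugate of $h$ by $y'(\varpi_F)\in G_\ad(F)$. This conjugation commutes with $\sigma$, preserves our measures, and permutes the $\sigma$-conjugacy classes with a given norm. So $h_y$ and $h$ have the same transfers.
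\end{proof}

For the rest of this section, $G$ is split and its derived group is simply connected. Each $K_y\subseteq G(E)$ is $\sigma$-stable. Define the \emph{mass} of the $\sigma$-fixed vertices of type $y$ by
\[
\mathfrak m_y=\sum_{x\in G(F)\backslash(G(E)/K_y)^\sigma}\frac1{\vol G(F)_x},
\]
where $G(F)_x$ is the stabilizer of $x$.

\begin{cor}\label{cor:mass}
We have
\[
\frac1{|\Omega|}\sum_{y\in\Omega}\mathfrak m_y=\sum_{\chi\in\XX}\frac{|W_\chi|}{|W|}\;q^{\sw(\chi)}\,\frac{W(q)}{W_\chi(q)} .
\]
If $e$ is prime to $|\Omega|$, then all of the $\mathfrak m_y$ are equal.
\end{cor}

\begin{proof}
Let $h$ be the characteristic function of $K_E$. Then $\mathfrak m_y$ is the twisted orbital integral
\[
\TO_1(h_y)=\int_{G(F)\backslash G(E)}h_y(g\inv\sigma(g))\,dg .
\]
The last statement follows as in the proof of Theorem \ref{thm:main}. By that theorem and Proposition \ref{prop:value}, it remains to see that $\TO_1(\varphi)=f(1)$ whenever $\varphi$ matches $f$.

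This is a standard case of matching at singular elements (cf.\ \cite[\S7]{Clo90}), and we recall the argument. Harish-Chandra descent at $\sigma$ gives a function $f_1\in C_c^\infty(G(F))$ such that $f_1(1)=\TO_1(\varphi)$, and whose orbital integral at each regular $\delta\in G(F)$ near $1$ is $\TO_\delta(\varphi)$. Let $S$ be the centralizer of $\delta$. Since $H^1(F,G)$ and $H^1(E,G)$ are trivial, $H^1(F,S)$ parametrizes both the conjugacy classes in the stable class of $\delta$, and the $\sigma$-conjugacy classes with norm $N\delta=\delta^d$. So $f_1$ and $g\mapsto f(g^d)$ have the same stable orbital integrals near $1$. By \cite[\S3]{Kot88}, they have the same value at $1$.
\end{proof}

For a nontrivial character $\omega$ of $\OO_F^\times$, let $\sw(\omega)$ be one less than its conductor.

\begin{cor}\label{cor:lattices}
The number of $\sigma$-stable $\OO_E$-lattices $\mathcal L\subseteq E^n$ such that $\mathcal L\cap F^n=\OO_F^n$ is
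\[
\sum_{(n_\omega)}\ \frac{[n]_q!}{\prod_\omega[n_\omega]_q!}\ \prod_{\{\omega,\omega'\}}q^{\,n_\omega n_{\omega'}\sw(\omega/\omega')} .
\]
Here $\omega$ runs over the $e$ characters of $\OO_F^\times/N\OO_E^\times$, the sum is over families of nonnegative integers $n_\omega$ with sum $n$, and the last product is over unordered pairs of distinct characters.
\end{cor}

\begin{proof}
Take $G=\GL_n$, so that $\Omega$ is trivial. The map $\mathcal L\mapsto\mathcal L\cap F^n$ from $(G(E)/K_E)^\sigma$ to $G(F)/K_F$ is $G(F)$-equivariant. So the mass is the number of points in the fiber over $\OO_F^n$. The $W$-orbits in $\XX$ correspond to the families $(n_\omega)$, and the orbit of $\chi$ has $|W|/|W_\chi|$ elements. Apply Corollary \ref{cor:mass}.
\end{proof}

\begin{examples}\
\begin{enumerate}[(a)]
\item Suppose that $E/F$ is totally ramified of degree $p$, with ramification break $t$. For $n=2$, Corollary \ref{cor:lattices} gives
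\[
p+\binom p2(q+1)\,q^t .
\]
One can check this on the tree over $E$. Each edge of the tree over $F$ acquires $p-1$ interior vertices. The part of the $\sigma$-fixed set attached at each of them has depth $t$, and contains $q^t$ vertices.
\item The average over $\Omega$ cannot be omitted. Suppose that $G=\SL_2$, that $p$ is odd, and that $E/F$ is ramified quadratic. The $\sigma$-fixed vertices of one type are the vertices of the tree over $F$, and they have mass $2$. Those of the other type are the midpoints of its edges, and they have mass $q+1$. The right-hand side in Corollary \ref{cor:mass} is $1+(q+1)/2$, which is the average of the two.
\end{enumerate}
\end{examples}

\appendix

\section{When do the exponents determine a virtual representation?}

The following lemma was used in \S\ref{sec:iwahori}. It is known: see Evens and Mirkovi\'c \cite{EM}, Barbasch and Ciubotaru \cite{BC}, and Mackie \cite{Mck}. We include a short proof for the case that we need.

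\begin{lem}\label{lem:independence}
Suppose that $G$ is split with connected center. If $\pi\in R(G(L))$ satisfies $\pi=\pi_I$ and $r_B\pi=0$, then $\pi=0$.
\end{lem}

\begin{proof}
Levi subgroups of $G$ also have connected center, so we may use induction on the semisimple rank. Suppose that $\pi\neq0$. Write $\pi$ in the basis of standard modules $i_P(\tau\otimes\nu)$. Here $\nu\in C$ is regarded as a positive unramified character of $M(L)$, the system $\Phi_M$ consists of the roots orthogonal to $\nu$, and $\tau$ is irreducible, tempered and Iwahori-spherical. Among the $\nu$ that occur, choose $\nu_0$ of greatest length.

By (E1) and (E2), an exponent of $i_P(\tau\otimes\nu)$ has real part $w(\nu+\beta)$, where $w\in W^{\Phi_M}$ and $\beta$ is a nonnegative combination of roots in $\Phi_M^+$. We have
\[
(w(\nu+\beta),\nu_0)\leq(w\nu,\nu_0)\leq(\nu_0,\nu_0),
\]
with equality throughout if and only if $\nu=\nu_0$ and $w=1$. Therefore the nonzero combination of representations $\tau$ that accompanies $\nu_0$ has no exponents. By induction, its Levi subgroup is $G$. So we may assume that $\pi$ is a combination of tempered representations.

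By induction again, $r_P\pi=0$ for all proper $P$. The Aubert involution $D$ is an alternating sum of the operators $i_Pr_P$, so $D\pi=\pm\pi$. Up to sign, $D$ permutes the irreducible representations and replaces each exponent $\chi$ by $w_0\chi$, where $w_0$ is the longest element of $W$ \cite{Aub}. Hence, if $\tau$ occurs in $\pi$, then both $\tau$ and $\pm D\tau$ are tempered. By (E2), the exponents of $\tau$ are unitary, and $\tau$ is a summand of a unitary unramified principal series. Since $\Omega$ is trivial, this series is irreducible (see \S\ref{sec:spherical}). But inequivalent irreducible principal series have disjoint sets of exponents, and this contradicts $r_B\pi=0$.
\end{proof}

\end{document}
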